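\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\cart}{\mathbin{\square}}

\begin{document}

\title{\bf Hamiltonicity of planar graphs with no $K_{2,5}$ minor:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ellingham, Marshall, Ozeki and Tsuchiya proved that every $3$-connected planar graph with no $K_{2,5}$ minor has a Hamilton cycle. We give a short, self-contained proof. A smallest counterexample has no triangle, and we show that the triangle-free graphs in this class are exactly the prisms $C_n \cart K_2$ with $n \ge 4$.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and have neither loops nor parallel edges.

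By a theorem of Tutte \cite{Tutte}, proved earlier for triangulations by Whitney \cite{Whitney}, a planar graph has a Hamilton cycle whenever it is $4$-connected. The Herschel graph shows that $3$-connectivity is not enough. Ellingham, Marshall, Ozeki and Tsuchiya \cite{EMOT} proved that it is enough for planar graphs with no $K_{2,5}$ minor. They take a longest cycle and work through the possible arrangements of paths attached to it, finding a longer cycle or a $K_{2,5}$ minor in each of many cases. Their analysis relies on a characterization of the graphs with no rooted $K_{2,2}$ minor.

Two stronger results have since been obtained. Ellingham, Gaslowitz, O'Connell and Royle (see \cite{OConnell}) used operations on fans to show that the Herschel graph is the only non-Hamiltonian $3$-connected planar graph with no $K_{1,1,5}$ minor. Lo and Ozeki \cite{LO} showed that every non-Hamiltonian $3$-connected planar graph has the Herschel graph as a minor. This is the planar case of a conjecture of Ding and Marshall \cite{DM}, later settled in full by Lo \cite{Lo}. Ding and Marshall had proved that a minor-minimal counterexample to their conjecture is internally $4$-connected, and Lo and Ozeki proved that it has no triangle. (For the contents of \cite{LO} we rely on the account in \cite{Lo}.) Since the Herschel graph has a $K_{2,5}$ minor, each of the two results implies the theorem of \cite{EMOT}.

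In this paper we prove that theorem directly. As in \cite{LO}, we first eliminate triangles. The new point is that no work on Hamilton cycles then remains, because a triangle-free $3$-connected planar $K_{2,5}$-minor-free graph must be a prism. We construct a $K_{2,5}$ minor only twice. We use no longest cycles, Tutte paths, structure theorems or computation, and none of the results above. The argument is specific to $K_{2,5}$, and does not recover the two stronger results.

Our treatment of triangle-free graphs is closest to work of Gaslowitz, Marshall and Yepremyan \cite{GMY}, who showed that the $4$-connected planar $K_{2,5}$-minor-free graphs are the squares of even cycles of length at least $6$. They find minors by deleting a vertex or an edge together with its neighbors and examining what is left. Claim~\ref{clm:five} below is an argument of the same kind.

Section 2 contains terminology and the reduction of triangles. Section 3 proves the main result, Theorem~\ref{thm:main}, and Section 4 comments on sharpness.

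\section{Definitions and Preliminary Results}

A \textit{$k$-cut} is a set of $k$ vertices whose removal leaves a disconnected graph. A \textit{neighbor} of a set $X \subseteq V(G)$ is a vertex outside $X$ adjacent to a vertex of $X$. We write $G[X]$ for the subgraph induced by $X$, and we identify components with their vertex sets. The \textit{prism} $C_n \cart K_2$ consists of two disjoint cycles $v_0v_1 \ldots v_{n-1}v_0$ and $w_0w_1 \ldots w_{n-1}w_0$ and the $n$ edges $v_iw_i$.

Besides the Jordan curve theorem, we use only the following facts about planarity. Minors of planar graphs are planar, and $K_{3,3}$ is not planar. The faces of a $2$-connected plane graph are bounded by cycles. By Euler's formula, a triangle-free planar graph has a vertex of degree at most $3$.

\subsection{Minors and models}\label{sec:minors}

A \textit{model} of $H$ in $G$ assigns to the vertices of $H$ disjoint nonempty subsets of $V(G)$, called \textit{branch sets}, so that each induces a connected subgraph and the branch sets of adjacent vertices are joined by an edge. Such a model exists exactly when $H$ is a minor of $G$.

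Let $Y$ be the cube $C_4 \cart K_2$ with one vertex deleted. Thus $Y$ consists of a $6$-cycle $xz'yx'zy'x$ and a vertex $o$ adjacent to $x'$, $y'$ and $z'$. We call $x,y,z$ the \textit{roots} of $Y$; every permutation of them extends to an automorphism. A model of $Y$ is \textit{rooted at} a set $T$ of three vertices if the branch set of each root contains one vertex of $T$.

Identifying corresponding roots in two copies of $Y$ gives the \textit{Herschel graph}. It has a $K_{2,5}$ minor: after we contract $xy'$ and $yx'$ in both copies, each of $x$ and $y$ is adjacent to $z$, to both copies of $z'$, and to both copies of $o$.

\subsection{Connectivity and reducibility}

A \textit{$3$-separation} of $G$ is a partition $(A,T,B)$ of $V(G)$ with $|T|=3$ and no edge between $A$ and $B$. We allow $A$ or $B$ to be empty. If $G$ is $3$-connected, then every component of $G-T$ has all three vertices of $T$ as neighbors. The first lemma is a variant of \cite[Lemma 2.6]{EMOT}.

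\begin{lemma}\label{lem:replace}
Let $(A,T,B)$ be a $3$-separation of a $3$-connected graph $G$, with $B \ne \emptyset$. Form $G'$ by replacing $B$ with a single vertex $b$ whose neighbors are the vertices of $T$, and possibly deleting some edges of $G[T]$. If $G'$ has minimum degree at least $3$, then it is a $3$-connected minor of $G$.
\end{lemma}

\begin{proof}
Contracting one component of $G[B]$ and deleting the others shows that $G'$ is a minor of $G$. Suppose $G'-Z$ is disconnected, where $|Z| \le 2$. Every nonempty subset of $A$ has at least three neighbors in $G$, and it has the same neighbors in $G'$. So every component of $G'-Z$ meets $T$. It follows that $b \in Z$, and that some component $L$ contains exactly one vertex $t$ of $T$. Since $t$ has degree at least $3$, the set $L-\{t\} \subseteq A$ is nonempty. But all its neighbors lie in $(Z-\{b\}) \cup \{t\}$, a contradiction.
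\end{proof}

The next lemma disposes of triangles. Its first case is a standard reduction, and its second is essentially Halin's result \cite{Halin} that a triangle in a minimally $3$-connected graph has at least two vertices of degree $3$. We prove both.

\begin{lemma}\label{lem:triangle}
Let $G$ be a $3$-connected graph, other than $K_4$, that contains a triangle. Then $G$ has a $3$-connected minor $G'$ with fewer edges such that if $G'$ is Hamiltonian, so is $G$.
\end{lemma}

\begin{proof}
Note that $|V(G)| \ge 5$. Label the triangle $abc$ so that $a$ and $b$ both have degree $3$ or both have degree at least $4$.

\smallskip
(1) Suppose $a$ and $b$ have degree $3$. Let $X$ be the set of degree $3$ vertices of the triangle, and for $u \in X$ let $u'$ be the neighbor of $u$ outside the triangle. The vertices $u'$ are distinct, since otherwise some pair of vertices in $X$ would have only two neighbors. So $X$ has exactly three neighbors, and the graph $G'$ obtained by contracting $X$ has minimum degree at least $3$. By Lemma~\ref{lem:replace}, $G'$ is $3$-connected.

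Any two neighbors of $X$ are joined by a path whose set of internal vertices is $X$. Up to symmetry, this path is $a'abb'$ or $a'abc$ if $X=\{a,b\}$, and $a'acbb'$ if $X=\{a,b,c\}$. Hence a Hamilton cycle of $G'$ yields one of $G$.

\smallskip
(2) Suppose $a$ and $b$ have degree at least $4$. It suffices to show that $G-ab$ or $G-ac$ is $3$-connected, so assume that both have $2$-cuts. As $G$ is $3$-connected, removing a $2$-cut from $G-e$ leaves exactly two components, one containing each end of the edge $e$. The cut of $G-ab$ therefore has the form $\{c,w\}$, and leaves components $A \ni a$ and $B \ni b$. By the degree assumption, $A_0=A-\{a\}$ and $B_0=B-\{b\}$ are nonempty. The neighbors of any component of $G[A_0]$ are exactly $a,c,w$, and those of any component of $G[B_0]$ are exactly $b,c,w$.

In $G-ac$, the vertices $a$ and $c$ are joined through $b$ and also through $A_0$, so the cut of $G-ac$ is $\{b,p\}$ for some $p \in A_0$. Let $L$ be the component of $G-ac-\{b,p\}$ containing $a$. Then $c \notin L$, and $w \notin L$ because $w$ is joined to $c$ through $B_0$. Thus $L-\{a\} \subseteq A_0$. This set is nonempty since $a$ has degree at least $4$, and $b$ is not one of its neighbors. So $\{a,p\}$ is a $2$-cut of $G$, a contradiction.
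\end{proof}

\section{Main Result}

\begin{theorem}[Ellingham, Marshall, Ozeki and Tsuchiya \cite{EMOT}]\label{thm:main}
Every $3$-connected planar graph with no $K_{2,5}$ minor is Hamiltonian.
\end{theorem}

We deduce this from the following description of the triangle-free graphs in the class.

\begin{proposition}\label{prop:prism}
Every triangle-free $3$-connected planar graph with no $K_{2,5}$ minor is a prism $C_n \cart K_2$ with $n \ge 4$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A counterexample with fewest edges is not $K_4$, so it is triangle-free by Lemma~\ref{lem:triangle}. By Proposition~\ref{prop:prism} it is a prism. But a prism has the Hamilton cycle $v_0v_1 \ldots v_{n-1}w_{n-1} \ldots w_1w_0v_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:prism}]
Let $G$ be such a graph, embedded in the plane. By induction, assume that the proposition holds for graphs with fewer vertices.

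\begin{claim}\label{clm:sep}
$G$ has no $3$-separation $(A,T,B)$ with $|A|,|B| \ge 2$. Consequently, every $3$-cut is the set of neighbors of a single vertex.
\end{claim}

We show by induction on $|A|$ that, for every such separation, $G[A \cup T]$ contains a model of $Y$ rooted at $T$. This suffices: the same then holds for $G[B \cup T]$, and the two models together form a model of the Herschel graph, which has a $K_{2,5}$ minor.

Suppose $|A|=2$. Each vertex of $A$ has at least two neighbors in $T$, so the two have a common neighbor and hence are nonadjacent. Both are then adjacent to all of $T$, and with a component of $G[B]$ they give a $K_{3,3}$ minor. Thus $|A| \ge 3$.

If some $t \in T$ has just one neighbor $t'$ in $A$, apply the induction hypothesis to the $3$-separation
\[
 \bigl(A-\{t'\},\ (T-\{t\}) \cup \{t'\},\ B \cup \{t\}\bigr)
\]
and add $t$ to the branch set containing $t'$.

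Otherwise, every vertex of $T$ has at least two neighbors in $A$. Form $G'$ as in Lemma~\ref{lem:replace}, deleting all edges of $G[T]$. Then $G'$ has minimum degree at least $3$, so it is a $3$-connected minor of $G$. It is triangle-free and has fewer vertices than $G$, so it is a prism $C_n \cart K_2$ with $n \ge 4$. Label it so that $b=v_0$, and hence $T=\{v_1,v_{n-1},w_0\}$. Contracting the paths $v_2 \ldots v_{n-2}$ and $w_2 \ldots w_{n-2}$ gives a cube, and deleting $b$ then leaves the required model of $Y$. This proves Claim~\ref{clm:sep}.

\medskip
If $R$ is the vertex set of a path, then the edges leaving $R$ have a \textit{cyclic order}, namely their order around the vertex obtained by contracting the path in the plane.

\begin{claim}\label{clm:five}
Let $R$ be the vertex set of a path. Let $r_1s_1, \ldots, r_5s_5$ be edges leaving $R$, listed in cyclic order, where $r_i \in R$ and the vertices $s_i \notin R$ are distinct. Suppose that $|R|=1$ or that no other edge leaves $R$. Then some $s_i$ is adjacent to both $s_{i-1}$ and $s_{i+1}$ (subscripts modulo $5$). For this $i$ we have $r_i \notin \{r_{i-1},r_{i+1}\}$.
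\end{claim}

The last statement holds because $G$ is triangle-free. Suppose that no $s_i$ is adjacent to both $s_{i-1}$ and $s_{i+1}$. Let $S=\{s_1,\ldots,s_5\}$, and call a path a \textit{link} if its ends are in $S$ and it has no internal vertex in $R \cup S$.

Fix $i$ and let $T=\{s_{i-1},r_i,s_{i+1}\}$. Since $s_i$ is not adjacent to all of $T$, its component in $G-T$ has at least two vertices. By Claim~\ref{clm:sep}, that component contains $s_{i-2}$ or $s_{i+2}$. Let $Q_i$ be a shortest path in $G-T$ from $s_i$ to $\{s_{i-2},s_{i+2}\}$. It has no internal vertex in $S$. It also avoids $R$: this is clear if $R=\{r_i\}$, and otherwise $Q_i$ could enter $R$ only along $s_ir_i$, whereas $r_i \in T$. So $Q_i$ is a link. Moreover,
\begin{equation}\tag{$*$}
 \text{every link from $s_{i-1}$ to $s_{i+1}$ shares an internal vertex with $Q_i$.}
\end{equation}
Indeed, once $R$ is contracted to a vertex, such a link forms a cycle with that vertex, and this cycle has $s_i$ on one side and $s_{i-2},s_{i+2}$ on the other.

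By symmetry we may assume that $Q_1$ ends at $s_3$. By ($*$), $Q_1$ and $Q_2$ share an internal vertex, so all their internal vertices lie in one component $K$ of $G-(R \cup S)$. Their four ends are distinct and are neighbors of $K$. Let $s_j$ be the fifth vertex of $S$. There is a link from $s_{j-1}$ to $s_{j+1}$ through $K$, so by ($*$) the link $Q_j$ passes through $K$, and $s_j$ is a neighbor of $K$ too. Now $R$, $K$ and the five vertices of $S$ form a model of $K_{2,5}$. This contradiction proves Claim~\ref{clm:five}.

\medskip
It remains to apply Claim~\ref{clm:five} to paths with one, two and three vertices.

\begin{claim}\label{clm:cubic}
$G$ is cubic.
\end{claim}

If a vertex $u$ has degree at least $5$, then $R=\{u\}$ and any five edges at $u$ contradict Claim~\ref{clm:five}, since all the $r_i$ are equal. So every degree is $3$ or $4$, and by Euler's formula some degree is $3$. If $G$ is not cubic, it therefore has an edge $uv$ whose ends have degrees $4$ and $3$. Exactly five edges leave $R=\{u,v\}$, and their ends outside $R$ are distinct because $G$ is triangle-free. They can be listed in cyclic order with $(r_1,\ldots,r_5)=(u,u,u,v,v)$, again contradicting Claim~\ref{clm:five}. This proves Claim~\ref{clm:cubic}.

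\medskip
Let $F=v_0v_1 \ldots v_{n-1}v_0$ be a longest facial cycle, with subscripts modulo $n \ge 4$. Let $w_i$ be the neighbor of $v_i$ other than $v_{i-1}$ and $v_{i+1}$. The vertices $w_i$ are distinct and do not lie on $F$. For otherwise, as $G$ is triangle-free, two nonconsecutive vertices of $F$ are joined by a path $P$ of length $1$ or $2$ with no internal vertex on $F$. Closing $P$ by an arc through the face bounded by $F$ gives a simple closed curve that separates the two components of $F-V(P)$. So $V(P)$ is a cut of $G$, necessarily a $3$-cut. By Claim~\ref{clm:sep} some vertex is adjacent to all of $V(P)$, which creates a triangle.

Finally, we show that $w_iw_{i+1} \in E(G)$ for every $i$. If $n=4$ then every face is bounded by a $4$-cycle, and the second face at $v_iv_{i+1}$ is bounded by $w_iv_iv_{i+1}w_{i+1}w_i$. If $n \ge 5$, take $R=\{v_{i-1},v_i,v_{i+1}\}$. Exactly five edges leave $R$, and since $F$ bounds a face their cyclic order is
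\[
 v_{i-1}v_{i-2},\quad v_{i-1}w_{i-1},\quad v_iw_i,\quad v_{i+1}w_{i+1},\quad v_{i+1}v_{i+2}.
\]
Their ends outside $R$ are distinct. The first two edges have the same end in $R$, as do the last two, so Claim~\ref{clm:five} shows that $w_i$ is adjacent to $w_{i-1}$ and $w_{i+1}$.

Thus $G$ contains $C_n \cart K_2$ as a subgraph. Since $G$ is cubic and connected, this subgraph is all of $G$.
\end{proof}

\section{Sharpness}

No prism can be omitted from Proposition~\ref{prop:prism}. For $n \ge 4$ the graph $C_n \cart K_2$ is triangle-free, $3$-connected and planar, and an argument used in \cite{GMY} for squares of cycles shows that it has no $K_{2,5}$ minor. Two facial cycles cover its vertices, so in a model of $K_{2,5}$ one of these cycles would meet the branch sets of three vertices of degree $2$. Joining a new vertex in that face to these three branch sets would give a planar graph with a $K_{3,3}$ minor.

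As noted in \cite{EMOT}, Theorem~\ref{thm:main} fails without planarity because of the Petersen graph. The same paper shows that $K_{2,5}$ cannot be replaced by $K_{2,6}$, by an infinite family of examples beginning with the Herschel graph. In our proof, the Herschel graph is exactly the obstruction that arises in Claim~\ref{clm:sep}.

\end{document}
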